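\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Building Reeb flows with every transverse link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed orbits of a Reeb flow form transverse links. On every closed
contact 3-manifold we construct a Reeb flow whose closed orbits realize all
transverse links, up to transverse isotopy. The contact forms with this
property contain a set that is $C^2$-open and $C^0$-dense.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction} \label{sec0}

Birman and Williams \cite{BW} showed how to collapse a hyperbolic set of a
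three-dimensional flow onto a branched surface, now called a {\em template},
without changing the link types of its closed orbits. Ghrist \cite{Gh} found
templates in $S^3$ that carry every link, and so answered a question of
Hirsch; see \cite{Wi}. Etnyre and Ghrist \cite{EG3} then placed such a
template inside a Reeb flow on the tight 3-sphere. This gave a steady Euler
flow, for some metric, with closed flowlines of all link types. In Euclidean
space, Enciso and Peralta-Salas \cite{EP} later realized any locally finite
link by flowlines of a Beltrami field.

These theorems concern smooth isotopy. A closed Reeb orbit has more structure.
It is transverse to the contact planes, and it stays transverse when it is
continued through a family of Reeb flows. The natural equivalence for links of
Reeb orbits is therefore {\em transverse isotopy}, which is much finer. In the
standard $S^3$ each knot type splits into infinitely many transverse types with
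different self-linking numbers, and some knot types split further still
\cite{BM,EH}. Etnyre and Ghrist bring up this finer equivalence in a remark
after their theorem. Any one transverse link is easily made into a union of
Reeb orbits. But can a single Reeb flow contain all of them? As far as we know
this has remained open, even for knots in the standard $S^3$.

We show that the answer is yes, for every cooriented contact structure on every
closed connected 3-manifold. The contact form can be taken uniformly close to
any given one, and the property survives $C^2$-small perturbations.

Ghrist's isotopies cancel curls of one sign against curls of the other. They
give no control of transverse types, since a negative Markov move changes the
self-linking number. We keep his idea of paired detours whose effects cancel,
but we use different detours. Ours follow two saddle orbits that run in
opposite directions on the two sides of a Legendrian knot. A strand that goes
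$k$ times around one saddle and then $k$ times around the other can be pulled
straight through transverse curves. Meanwhile the number $k$ determines its
place among the other strands. Our second tool is the theory of closed braids
in open books \cite{Be,Pa}, from which we derive a normal form of bounded length
for all transverse links. The existence of universal templates is not used.

We review links and braids in Section~\ref{sec1}, and flows in
Section~\ref{sec2}. The normal form is obtained in Section~\ref{sec3}. The main
result, Theorem~\ref{thm_main}, is proved in Section~\ref{sec4}.
Section~\ref{sec5} treats perturbations and gives some applications.

\section{Transverse links and braids} \label{sec1}

Throughout, $M$ is a closed connected oriented 3-manifold. The {\em contact
structure\/} $\xi$ is the kernel of a 1-form $\alpha$ with
$\alpha\wedge d\alpha>0$, and a {\em contact form\/} for $\xi$ is any positive
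multiple of $\alpha$. An oriented curve is {\em transverse\/} if $\alpha$ is
positive on its tangent vectors. It is {\em Legendrian\/} if $\alpha$ vanishes
on them. Two transverse links are {\em transversely isotopic}, or have the same
{\em transverse type}, if they are isotopic through transverse links. Every
oriented link is isotopic to a transverse one.

We need the usual neighborhood theorems and the contact disk theorem; see
\cite[Sections 2.5, 2.6 and 6.2]{Ge}. All charts respect the coorientation of
$\xi$.

\begin{prop} \label{prop_nbhd}
{\rm (a)} Given a contact form $\alpha_0$, any Legendrian knot has a
neighborhood with coordinates $\theta\in\R/\Z$, $p$ and $z$ in which the knot is
$\{p=z=0\}$ and $\alpha_0=dz+p\,d\theta$.

{\rm (b)} A compact transverse arc has a neighborhood with coordinates in which
it is a segment of the $z$-axis and $\xi=\ker(dz+p\,d\theta)$. If such
coordinates are given near the two ends they may be kept, up to adding a
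constant to $z$.

{\rm (c)} Any two embeddings in $M$ of a closed coordinate box centered at the
origin which take $\ker(dz+p\,d\theta)$ to $\xi$ differ by a contact isotopy of
$M$.
\end{prop}

In such coordinates a graph $z\mapsto(\theta(z),p(z))$, oriented by $z$, is
transverse exactly when
\begin{equation} \label{eq_trans}
1+p\,\theta'>0 .
\end{equation}
For a fixed function $p$ this is a convex condition on $\theta$.

Let $B_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$.
Words are read from left to right. We write $1_n$ for the identity and
$x\oplus y$ for two braids placed side by side. A {\em positive permutation
braid\/} is one in which all crossings are positive and any two strands cross at
most once. It is determined by its permutation \cite{EM}. The same holds for
{\em negative permutation braids}, which are the inverses of the positive ones.
The half twist $\Delta\in B_n$ is a positive permutation braid, and so is each
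$\sigma_i^{-1}\Delta$. Also $\Delta^2=(\sigma_{n-1}\cdots\sigma_1)^n$.

By Giroux's theorem \cite{Gi}, $\xi$ is supported by an open book
$(\Sigma,\phi)$. We may take $\bd\Sigma$ to be connected and $\phi$ to be the
identity on a collar $C$ of $\bd\Sigma$. Thus $M$ is the union of the mapping
torus of $\phi$, with time coordinate $t\in\R/\Z$, and a solid torus. Up to
isotopy $\xi$ is the kernel of a form of Thurston and Winkelnkemper \cite{TW},
given on the mapping torus by
\[
K\,dt+(1-t)\lambda+t\,\phi^*\lambda,\qquad 0\le t\le 1 .
\]
Here $\lambda$ is any primitive of an area form on $\Sigma$ that is standard near
$\bd\Sigma$, and $K$ is any sufficiently large constant. Over $C$ the form is
$K\,dt+\lambda$.

A {\em closed braid\/} is a link in the interior of the mapping torus along
which $dt>0$. We think of it as a motion of finitely many points in $\Sigma$. It
is transverse once $K$ is large, so by Gray's theorem it represents a transverse
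type in $(M,\xi)$. A closed braid that is already transverse remains so as $K$
grows, and hence represents its own type. To {\em stabilize\/} a closed braid,
add a point that rests in a collar of $\bd\Sigma$ which the braid does not
enter. At some moment exchange it with an old point, by a half twist along an
arc that misses the other points. The sign of the stabilization is the sign of
this half twist.

The next result is due to Bennequin \cite{Be} for the standard sphere. The
general case is in \cite[Theorems 3.2 and 4.2]{Pa}, where the first assertion is
also credited to Mitsumatsu and Mori.

\begin{prop}[Bennequin, Pavelescu] \label{prop_braid}
Every transverse type is represented by a closed braid. Isotopy through closed
braids and positive stabilization do not change the type represented.
\end{prop}

\section{Reeb flows} \label{sec2}

The {\em Reeb field\/} of a contact form $\alpha$ is the vector field $X$ with
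$\alpha(X)=1$ and $\iota_Xd\alpha=0$. Its orbits are transverse curves. Along an
orbit, the derivative of the flow induces linear maps between the normal planes.
We call these the {\em linearized flow}. The following routine lemma lets us
prescribe an orbit segment together with its linearized flow.

\begin{lem} \label{lem_wire}
Let $a$ be a compact transverse arc. Let $\beta$ be a contact form for $\xi$,
defined near the ends of $a$, whose Reeb field is tangent to $a$. Suppose we are
given a linear differential equation on the normal bundle of $a$ which, near the
ends, is that of the linearized flow of $\beta$.

Then the germs of $\beta$ at the ends extend to a contact form near $a$ for which
$a$ is an orbit segment and the linearized flow is the given one, up to positive
scalar factors. If $\alpha_0$ is a contact form and
$|\beta/\alpha_0-1|<\epsilon$ near the ends, the extension can be chosen to
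satisfy the same bound.
\end{lem}

\begin{proof}
Take coordinates with $a\subset\{x=y=0\}$ and $\xi=\ker(dt+x\,dy)$. For a
positive function $\Phi$, the Reeb field of $(dt+x\,dy)/\Phi$ is
\[
(\Phi-x\Phi_x)\,\bd_t+(x\Phi_t-\Phi_y)\,\bd_x+\Phi_x\,\bd_y .
\]
It is tangent to $a$ if and only if $\Phi_x=\Phi_y=0$ on $a$. The linearized flow
is then given by
\[
\frac{d}{dt}\begin{pmatrix}x\\ y\end{pmatrix}
=\frac1\Phi
\begin{pmatrix}\Phi_t-\Phi_{xy}&-\Phi_{yy}\\ \Phi_{xx}&\Phi_{xy}\end{pmatrix}
\begin{pmatrix}x\\ y\end{pmatrix}.
\]
First extend the values of $\Phi$ along $a$, respecting the bound. Next extend
$\Phi_{xx}$, $\Phi_{xy}$ and $\Phi_{yy}$ along $a$ so that this matrix has the
required traceless part. The trace contributes only a scalar factor. These data
define a function that is quadratic in $(x,y)$. Near the ends it agrees with the
given $\Phi$ to second order along $a$, so we may join the two by a cutoff in $t$.
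The bound holds near $a$ by continuity.
\end{proof}

A compact invariant set of a nonsingular flow is {\em hyperbolic\/} if the
tangent bundle over it splits invariantly into the flow direction, a uniformly
contracted bundle and a uniformly expanded bundle. An orbit running from one
hyperbolic closed orbit to another is a {\em transversal connection\/} if the
unstable manifold of the first meets the stable manifold of the second
transversally along it. We use two standard facts, for which see \cite{FH}.

\begin{prop} \label{prop_hyp}
{\rm (a)} Finitely many closed orbits of saddle type, together with finitely many
transversal connections between them, form a hyperbolic set. The largest
invariant set in a small closed neighborhood of a hyperbolic set is hyperbolic.

{\rm (b)} Let $\Lambda$ be a hyperbolic set of $X$. For every $Y$ in some $C^1$
neighborhood of $X$ there is a homeomorphism from $\Lambda$ onto a hyperbolic set
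of $Y$ that takes orbits to orbits. It depends continuously on $Y$, and it is the
identity when $Y=X$.
\end{prop}

\section{Roses} \label{sec3}

In this section we put every transverse link into one fixed handlebody. All of
its crossings will lie in a single box, where they form a product of four
permutation braids.

\begin{defn}
A {\em rose\/} $N\subset M$ is the union of a {\em box\/}
\[
S=\{|\theta|\le 1/4,\ |p|\le r,\ |z|\le d\}
\]
and disjoint thin {\em tubes\/}
\[
T_e=\{|\theta-\theta_e|\le\eta,\ |p|\le\eta,\ d\le z\le d_e\},\qquad e=1,\dots,m,
\]
in each of which $\xi=\ker(dz+p\,d\theta)$. The $\theta_e$ are distinct numbers
in $(-1/8,1/8)$. The tube $T_e$ meets $S$ only in its ends. Its end $z=d$ is
attached to the top of $S$, and its end $z=d_e$ to the bottom. Near the ends the
coordinates agree, up to a translation in $z$. The transverse knot
$Q_e=\{\theta=\theta_e,\ p=0\}$ is the $e$-th {\em core}. A link is {\em braided
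in $N$\/} if it lies in $N$ and $dz>0$ along it.
\end{defn}

\begin{lem} \label{lem_rose}
A link braided in $N$ is isotopic, through such links, to a transverse one. Two
transverse links that are isotopic through links braided in $N$ are transversely
isotopic.
\end{lem}

\begin{proof}
Multiply $p$ by a constant $\delta\in(0,1]$ throughout $N$. This preserves
(\ref{eq_trans}) wherever it holds. For small $\delta$ it makes (\ref{eq_trans})
true for every link in a given compact family of braided links.
\end{proof}

Let $w=(w_1,\dots,w_m)$ be nonnegative integers with sum $n$, and let $b\in B_n$.
Assign the {\em positions\/} $1,\dots,n$ to the tubes in order, so that the first
$w_1$ belong to $T_1$, and so on. Write $e(i)$ for the tube of position $i$.
Choose small numbers $0<c_1<\dots<c_n$. We define a link $L(w,b)$ braided in $N$.
In the tubes it consists of the segments $\theta=\theta_{e(i)}$, $p=c_i$. In the
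box it is the braid $b$.

Braids in the box will always be read from their projections to the
$(p,z)$-plane, with strands numbered by increasing $p$. By Lemma~\ref{lem_rose},
$L(w,b)$ has a well defined transverse type. This type is unchanged if we thin
the tubes, or if we decrease $r$ and $d$ and prolong the tubes to meet the
smaller box.

\begin{prop} \label{prop_rose}
There is a rose in $(M,\xi)$ such that every transverse link has the type of some
$L(w,b_1b_2b_3b_4)$, where $b_1$, $b_2$ and $b_3$ are negative permutation braids
and $b_4$ is a positive permutation braid.
\end{prop}

\begin{proof}
We use the open book of Section~\ref{sec1}. Fix a short closed interval $J$ of
times around $t=0$. There are four steps.

\medskip\noindent{\bf STEP 1: Delays.}
Suppose that at about time $t_0\notin J$ one point of a closed braid dips into a
collar $C'\subset C$ which the braid does not otherwise enter. Suppose it runs
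there from $x$ to $y$, parallel to $\bd\Sigma$, and then leaves. We can {\em
delay\/} it by one full period, as follows. It waits at $x$ until the interval
$J$, moves to $y$ during $J$, waits at $y$ until time $t_0$ comes around again,
and then continues as before. The new closed braid has one more strand.

This move is a stabilization. To see this, postpone the motion from $x$ to $y$
until just before $t_0$. Nothing is in the way, so this is an isotopy of closed
braids. The additional point now rests at $x$, except that at about time $t_0$ it
leaves along the old path and the old point comes in to take its place. Move the
resting place to a point $x'$ slightly nearer to $\bd\Sigma$. The motion is then
the old one, with a point added at $x'$ and a half twist inserted along the
segment from $x$ to $x'$. In this half twist the point leaving $x'$ passes on the
side facing $y$.

Reversing the direction of travel along $\bd\Sigma$ therefore reverses the sign
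of the stabilization. Call a direction along $\bd\Sigma$ {\em good\/} if the sign
is positive.

\medskip\noindent{\bf STEP 2: The rose.}
Choose disjoint properly embedded arcs that cut the interior of $\Sigma$ into an
open disk $D$. Let $m-1$ be the number of their endpoints. If $\Sigma$ is a disk
then $m=1$. Around the endpoints choose small disjoint half-disks
$E_1,\dots,E_{m-1}\subset C$. Notice that the good direction crosses an arc in
opposite senses at its two ends.

Choose a rectangle $R=\{|\theta|\le1/4,\ |p|\le r\}$ in $C\cap D$, away from the
$E_e$, with $d\lambda=dp\wedge d\theta$. After adding an exact form to $\lambda$
we have $\lambda=p\,d\theta$ near $R$. Pick the numbers $\theta_e$. Let $\kappa$ be
an arc that runs from $(\theta_m,0)$ straight to $(\theta_m,r)$, and then through
$C\cap D$ to $\bd\Sigma$ without meeting $R$ again or meeting any $E_e$.

The cores will be disjoint closed braids with one strand each. Let $Q_m$ rest at
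$(\theta_m,0)$. For $e<m$ let $Q_e$ stay in $E_e$ during $J$, and cross the arc
there once, in the good direction. At all other times let it lie in
$D\setminus\kappa$, and for $t$ near $1/2$ let it rest at $(\theta_e,0)$. Take $K$
so large that the cores are transverse.

The box is the product of $R$ with a short time interval, with $z=K(t-1/2)$. We
use the same coordinates along all of $T_m$. The other tubes are given by
Proposition~\ref{prop_nbhd}(b). When the $c_i$ are small, $L(w,b)$ is a closed
braid. It remains one while $p$ is scaled down to make it transverse. So the type
it represents as a closed braid is the type defined above.

\medskip\noindent{\bf STEP 3: Every type is that of some $L(w,b)$.}
Represent the type by a closed braid. After an isotopy all of its points rest
near $(\theta_m,0)$ during $J$, and they cross the arcs transversally and at
distinct times. Consider one of these crossings. No other point is on the arc at
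that moment, so we can slide the crossing along the arc to the end at which its
direction is good. Slide it into a collar that the rest of the braid does not
enter. Then apply a delay, with $x$ and $y$ in $E_e$ on opposite sides of the arc.
The crossing now takes place during $J$, and the type has not changed. Repeat this
for each crossing outside $J$.

In the resulting closed braid all points lie in $D$ at times outside $J$. During
$J$, some number $w_m$ of points rest near $(\theta_m,0)$, and for each $e<m$ some
number $w_e$ of points move from one half of $E_e$ to the other. The braid group
of either half maps onto that of $E_e$. Hence this motion is homotopic to that of
$w_e$ parallel copies of $Q_e$, preceded and followed by motions within the two
halves. Those lie in $D$, and we shift them out of $J$.

Our closed braid may thus be assumed to agree with $L(w,1_n)$ during $J$. Outside
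$J$ the two are paths with the same ends in the space of $n$-point subsets of the
disk $D$. They differ by an element $b\in B_n$, which can be placed in the box.

\medskip\noindent{\bf STEP 4: Shortening $b$.}
We may draw $b$ in the part of the box where $p\le c_n$. A point resting near the
far end of $\kappa$ can then be slid along $\kappa$ to $(\theta_m,c_{n+1})$. So,
for $b',b''\in B_n$, the move
\begin{equation} \label{eq_markov}
b'b''\ \longleftrightarrow\ b'\sigma_nb'',\qquad w_m\longleftrightarrow w_m+1,
\end{equation}
is a positive stabilization. Write $\sim$ for the equivalence generated by these
moves, on any number of strands. It preserves transverse types.

We use the standard version of (\ref{eq_markov}) for a whole bundle of strands.
Let
\[
\Pi_c=(\sigma_n\cdots\sigma_1)(\sigma_{n+1}\cdots\sigma_2)\cdots
(\sigma_{n+c-1}\cdots\sigma_c)\in B_{n+c}.
\]
This is the positive permutation braid in which the last $c$ strands cross the
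first $n$. The letter $\sigma_{n+c-1}$ occurs once, and deleting it leaves
\[
\Pi_{c-1}(\sigma_{n+c-2}\cdots\sigma_c)=(\sigma_{n-1}\cdots\sigma_1)\,\Pi_{c-1}.
\]
Thus $n$ moves turn $\Pi_n$ into $\Delta^2\in B_n$. It follows that for
$x,y\in B_n$ and $b',b''\in B_{k+n}$,
\begin{align*}
b'\,(1_k\oplus xy)\,b''
&\sim b'\,(1_k\oplus x)(1_k\oplus\Pi_n)(1_k\oplus\Delta^{-2}y)\,b''\\
&= b'\,(1_k\oplus x\oplus\Delta^{-2}y)(1_k\oplus\Pi_n)\,b''.
\end{align*}
Now write $b=s_1\cdots s_l$, where each $s_j$ is some $\sigma_i^{\pm1}$. Apply the
last formula with $x=1_n$ and $y=b$. Then apply it repeatedly to the last block,
with $x=\Delta^{-2}s_j$ and $y=s_{j+1}\cdots s_l$ for $j=1,\dots,l-1$. We get
\[
b\ \sim\ (1_n\oplus\Delta^{-2}s_1\oplus\dots\oplus\Delta^{-2}s_l)\,b_4 ,
\]
where $b_4$ is the positive permutation braid in which the last $n$ strands cross
all the others. Finally,
\[
\Delta^{-2}\sigma_i^{-1}=\Delta^{-1}\cdot\Delta^{-1}\cdot\sigma_i^{-1}
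\qquad\mbox{and}\qquad
\Delta^{-2}\sigma_i=\Delta^{-1}\cdot(\Delta^{-1}\sigma_i)\cdot1_n
\]
are products of three negative permutation braids. Placing these factors side by
side gives $b_1$, $b_2$ and $b_3$.
\end{proof}

We shall want the box to be part of a solid torus.

\begin{lem} \label{lem_place}
Let $\alpha_0$ be a contact form for $\xi$. The rose of
Proposition~\ref{prop_rose} can be chosen so that $S$ is the part
$|\theta|\le1/4$ of a solid torus
\[
W=\{\theta\in\R/\Z,\ |p|\le r,\ |z|\le d\},\qquad \alpha_0|_W=dz+p\,d\theta,
\]
and so that the tubes meet $W$ only in their ends.
\end{lem}

\begin{proof}
Take any Legendrian knot, with the coordinates of
Proposition~\ref{prop_nbhd}(a). Decrease $r$ and $d$, and use
Proposition~\ref{prop_nbhd}(c) to move $S$ onto the corresponding box in these
coordinates. A small contact isotopy, supported away from $S$, makes the cores
disjoint from the Legendrian knot outside $S$. Contact isotopies do not change
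transverse types. Now decrease $r$ and $d$ again, until each core meets $W$ in a
single vertical segment, and thin the tubes.
\end{proof}

\section{Universal Reeb flows} \label{sec4}

Call a contact form {\em transversely universal\/} if every transverse link in
$(M,\xi)$ is transversely isotopic to a union of closed orbits of its Reeb flow.
(This is unrelated to the universal branch sets of \cite{CE}.)

We shall build such a form from ten saddle orbits, stacked in five pairs inside
$W$. A strand crossing the box will wind $k$ times forward along the first saddle
of a pair, and $k$ times backward along the second. The larger $k$ is, the closer
the strand comes to the saddles. We can therefore arrange the strands in any order
we like at each pair. The four changes of order will produce the four permutation
braids of Proposition~\ref{prop_rose}.

\begin{thm} \label{thm_main}
Let $(M,\xi)$ be a closed connected contact 3-manifold, let $\alpha_0$ be a
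contact form for $\xi$, and let $\epsilon>0$. There is a smooth positive function
$F$ with $|F-1|<\epsilon$ such that $F\alpha_0$ is transversely universal. In fact
its Reeb flow has a compact hyperbolic set $\Lambda$ in which every transverse
link type occurs infinitely often as a union of closed orbits.
\end{thm}

\begin{proof}
We may assume $\epsilon<1$. Take $N$ and $W$ from Lemma~\ref{lem_place}. The flow
is built in the first two steps below, and its links are identified in the last
three.

\medskip\noindent{\bf STEP 1: The saddles.}
Fix $0<\rho<\min(r/2,\,d/11)$. For $v=1,\dots,10$ put $z_v=-d+2dv/11$. Put
$p_v=\rho$ if $v$ is odd and $p_v=-\rho$ if $v$ is even. In what follows $\pm$
denotes the sign of $p_v$. Near the circle $\gamma_v=\{p=p_v,\ z=z_v\}$ write
\[
P=p-p_v,\qquad Z=z-z_v,\qquad h=P^2-Z^2,\qquad f=\frac{p_v+h}{p}.
\]
Let $U_v$ be the solid torus $\{|P|\le2\ell,\ |Z|\le\ell\}$. Take $\ell<\rho/4$ so
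small that $|f-1|<\epsilon$ on $U_v$. Near $U_v$ we use the form
\[
f\alpha_0=f\,dz+(p_v+h)\,d\theta .
\]
Its derivative is $f_p\,dp\wedge dz+dh\wedge d\theta$. The vector field
\[
X=2P\,\bd_z+2Z\,\bd_p-f_p\,\bd_\theta
\]
spans the kernel of this 2-form, and $f\alpha_0(X)=f^2>0$. So the Reeb field is a
positive multiple of $X$. We have $-f_p=1/p_v$ on $\gamma_v$. Hence $\gamma_v$ is
a closed orbit of saddle type, along which $\theta$ increases for odd $v$ and
decreases for even $v$. The flow in $U_v$ preserves $h$ and commutes with
translation in $\theta$. The points
\[
x_v^-(\theta)=(\theta,\,p_v+\ell,\,z_v-\ell)\qquad\mbox{and}\qquad
x_v^+(\theta)=(\theta,\,p_v+\ell,\,z_v+\ell)
\]
lie on the stable and unstable manifolds of $\gamma_v$, respectively.

For $0<h\le\ell^2$, an orbit with $P=\sqrt{h+Z^2}$ crosses $U_v$ from bottom to
top with $z$ increasing. Along it $|Z|\le P$, so $-f_p=1/p_v+O(P)$. The total
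change in $\theta$ during this {\em passage\/} is therefore
\begin{equation} \label{eq_turn}
\int_{-\ell}^{\ell}\frac{-f_p}{2P}\,dZ=\pm\frac1{2\rho}\log\frac1h+g_v(h),
\end{equation}
where $g_v$ is continuous and bounded. Fix $c_0$ with $|g_v|\le c_0-1$ for all $v$.

\medskip\noindent{\bf STEP 2: The connections.}
We join the saddles by disjoint transverse arcs, called {\em wires}. For
$v=1,\dots,9$ the $v$-th {\em inner\/} wire runs in $S$ from $x_v^+(0)$ to
$x_{v+1}^-(0)$. For $e=1,\dots,m$ the $e$-th {\em outer\/} wire runs from
$x_{10}^+(\theta_e)$ to the top of $S$, along the core of $T_e$, and from the bottom
of $S$ to $x_1^-(\theta_e)$. We require that near its ends each wire is an orbit of
$X$. We also require that in $S$ the wires are graphs over $z$ with $|\theta|<1/4$
and $|p|<2\rho$, and that in $S$ the outer wires are translates of one another in
$\theta$.

Such wires exist. We may choose $p(z)$ freely away from the ends. Then we cut
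$\theta'$ off to zero very near the ends, which preserves (\ref{eq_trans}). A very
small slope in between makes the values of $\theta$ match.

Identify the normal planes of a wire with the planes $dz=0$, with linear
coordinates $(\delta\theta,\delta p)$. Near the ends the linearized flow preserves
the direction of $\bd_\theta$. We prescribe that it does so along the whole wire,
except on one subarc. On that subarc it is to rotate the
$(\delta\theta,\delta p)$-plane through a right angle, with nonzero angular speed
in the interior of the subarc. For an outer wire we put the subarc inside the tube.

If two solutions of the linearized equation cross in the $(p,z)$-projection during
the rotation, the sign of the crossing depends only on the sense of the rotation.
Choose the sense so that this sign is negative on inner wires $2$, $4$ and $6$, and
positive on inner wire $8$. On the other wires either sense will do.

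Lemma~\ref{lem_wire} extends our contact form over neighborhoods of the wires. A
cutoff then gives a form $F\alpha_0$ on $M$ with $|F-1|<\epsilon$. This completes
the construction of the flow.

Consider a solution of the linearized equation along a wire. Let $s$ and $u$ be
the values of $\delta p$ at the beginning and at the end. Before and after the
rotation, $\delta p$ is only multiplied by positive factors. So $s$ and $u$ are
independent linear functions of the solution, and
\begin{equation} \label{eq_lin}
\delta p(z)=\mu(z)\,s+\nu(z)\,u,\qquad \mu,\nu\ge0,\quad \mu+\nu>0 .
\end{equation}
Here $\nu=0$ before the rotation and $\mu=0$ after it. During the rotation
$\nu/\mu$ increases from $0$ to $\infty$ with positive derivative.

Along the wire, the unstable manifold of the saddle at its beginning is tangent to
$s=0$. The stable manifold of the saddle at its end is tangent to $u=0$. Thus each
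wire lies on a transversal connection. Let $\Gamma$ be the union of these
connections and the ten saddles. Let $\Lambda$ be the largest invariant set in a
small closed neighborhood of $\Gamma$. It is hyperbolic by
Proposition~\ref{prop_hyp}(a).

\medskip\noindent{\bf STEP 3: Closed orbits.}
We label orbits near $\Gamma$ by their numbers of turns near the saddles, as
Shil'nikov did for homoclinic orbits \cite{Sh}. An orbit that follows the wires
enters and leaves $U_v$ at points of $S$. Let
$\theta^{\rm in},\theta^{\rm out}\in(-1/4,1/4)$ be their $\theta$-coordinates. We
say the passage {\em makes $k$ turns\/} if the total change in $\theta$ is
$\pm k+\theta^{\rm out}-\theta^{\rm in}$. A {\em route\/} is a cyclic sequence of
wires, each beginning at the $U_v$ where the previous one ends.

\begin{lem} \label{lem_orbit}
There is a number $k_0$ with the following property. Given a route, and an integer
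$k_j\ge k_0$ for each of its passages, there is a closed orbit that follows the
route and whose $j$-th passage makes $k_j$ turns. The value $h_j$ of $h$ on that
passage satisfies
\begin{equation} \label{eq_h}
e^{-2\rho(k_j+c_0)}\le h_j\le e^{-2\rho(k_j-c_0)} .
\end{equation}
\end{lem}

\begin{proof}
For an orbit segment near a wire, let $h$ and $h'$ be the values of the first
integrals at its two ends. Their differentials on the wire are $2\ell s$ and
$2\ell u$, which are independent. So every small pair $(h,h')$ belongs to exactly
one segment near the wire, and this segment depends smoothly on the pair.

Put $h_j=e^{-2\rho(k_j+y_j)}$ with $|y_j|\le c_0$. If $k_0$ is large, all these
numbers are small. They determine a segment near each wire of the route, and hence
numbers $\theta_j^{\rm in}$ and $\theta_j^{\rm out}$ that depend continuously on
$y=(y_j)$. By (\ref{eq_turn}), consecutive segments are joined by passages with the
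required numbers of turns exactly when
\[
y_j=\pm\bigl(\theta_j^{\rm out}-\theta_j^{\rm in}-g_{v_j}(h_j)\bigr)
\qquad\mbox{for all } j,
\]
where $\gamma_{v_j}$ is the saddle of the $j$-th passage. The right sides define a
continuous map of the cube $\max|y_j|\le c_0$ into itself. Brouwer's theorem gives
a solution.
\end{proof}

When all the $k_j$ are large, the orbit is close to the wires. In each $U_v$ it
follows the incoming connection until it is near $\gamma_v$, stays near
$\gamma_v$, and then follows the outgoing connection. So it lies as close to
$\Gamma$ as we please, and in particular it lies in $\Lambda$.

\medskip\noindent{\bf STEP 4: The projection.}
Fix a transverse type, and represent it by $L(w,b_1b_2b_3b_4)$ as in
Proposition~\ref{prop_rose}. Let $n$ be the number of strands. Each strand in the
box starts in some position $i_0$, and is in position $i_j$ after $b_1\cdots b_j$.
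It then runs through the tube $T_{e(i_4)}$ and returns in position $i_4$.

Let $G>2c_0$ and $k_*$ be large integers. We first choose $G$, in a way specified
below, and then $k_*$. Send each strand through the ten saddles in order, and then
along the outer wire $e(i_4)$. Have it make
\[
k_*+G\,(n-i_j)
\]
turns at each of $\gamma_{2j+1}$ and $\gamma_{2j+2}$, for $j=0,\dots,4$. Every
component of the link gives a route in this way, and Lemma~\ref{lem_orbit} gives a
closed orbit. Let $L'$ be the union of these orbits.

At each saddle, (\ref{eq_h}) shows that $h$ increases with the position, by a factor
of at least $e^{2\rho(G-2c_0)}>1$ from one position to the next. So the $n$ passages
through each $U_v$ are disjoint. It follows that our orbits are distinct and that
none is multiply covered. We claim that the $(p,z)$-projection of $L'\cap W$ is a
diagram of $b_1b_2b_3b_4$, and that there are no crossings in any tube.

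In $U_v$ we have $p=p_v+\sqrt{h+Z^2}$. So there are no crossings in $U_v$, and the
strands are ordered by position.

To study the strands near a wire, multiply their displacements from the wire, and
the numbers $h$, by $e^{2\rho k_*}$. By (\ref{eq_h}) the rescaled values of $h$ for
the $n$ positions lie in disjoint compact intervals in $(0,\infty)$ that do not
depend on $k_*$. As $k_*\to\infty$, each rescaled strand becomes $C^1$-close to the
solution of the linearized equation for which $2\ell s$ and $2\ell u$ are its
rescaled values of $h$ at the two ends. Apply (\ref{eq_lin}) to the difference of
two such solutions. If the two strands have the same order at both ends, $\delta p$
has no zero. If their order is reversed, it has exactly one zero, and this zero is
simple. The same is then true of the actual strands when $k_*$ is large.

Consequently no crossings occur along the odd inner wires, or among the strands
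that follow any one outer wire. Along inner wire $2j$, two strands cross once if
$b_j$ reverses their order, and otherwise they do not cross. These crossings have
the sign chosen in Step 2. The strands along this wire thus form the permutation
braid $b_j$.

It remains to compare strands on different outer wires, in the parts of $S$ above
$U_{10}$ and below $U_1$. In those parts the outer wires all have the same
projection. In the upper part $\delta p=\mu s$, and in the lower part
$\delta p=\nu u$. These coefficients lie between two positive constants that depend
only on the flow. We choose $G$ so that $e^{2\rho(G-2c_0)}$ exceeds the ratio of the
two constants. Then these strands too are ordered by position, and the claim is
proved.

\medskip\noindent{\bf STEP 5: Unwinding.}
The link $L'$ fails to be braided in $N$ only over the five intervals
\[
I_j=[\,z_{2j+1}-\ell,\ z_{2j+2}+\ell\,],\qquad j=0,\dots,4,
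\]
where its strands wind around $W$. Over $I_j$ each strand is a graph
$(\theta(z),p(z))$ with $|p|<2\rho$. By Step 4, different strands have different
values of $p$ at every $z\in I_j$.

Lift $\theta$ to a real function that starts in $(-1/4,1/4)$. The strand makes the
same number of turns at the two saddles, and these run in opposite directions. So
the lift also ends in $(-1/4,1/4)$. Let $\theta^*$ be the affine function on $I_j$
with the same end values. Since $I_j$ is longer than $2d/11$,
\[
|p\,(\theta^*)'|\le 2\rho\cdot\frac{1/2}{2d/11}<\frac12 .
\]
Thus $(\theta^*,p)$ satisfies (\ref{eq_trans}). Alter $\theta^*$ so that it agrees
with $\theta$ near the ends of $I_j$. This is done by interpolating between the two
derivatives on very short intervals, and slightly correcting the slope in between.
It preserves (\ref{eq_trans}) and the bound $|\theta^*|<1/4$.

Now deform all the strands at once through the graphs
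\[
z\ \longmapsto\ \bigl((1-\tau)\,\theta(z)+\tau\,\theta^*(z),\ p(z)\bigr),
\qquad 0\le\tau\le1 .
\]
They are transverse, because (\ref{eq_trans}) is convex in $\theta$. They are
disjoint, because the functions $p$ do not change. They stay in the part of $W$ over
$I_j$, which the rest of $L'$ does not enter. So this is a transverse isotopy of
$L'$.

The resulting link is transverse and braided in $N$. Its projection and its
crossings are those found in Step 4. It has $w_e$ strands in $T_e$, with no
crossings among them. On the top and bottom of $S$ the strand in position $i$
belongs to the tube $e(i)$. In $S$ it is the braid $b_1b_2b_3b_4$. Straightening the
strands in the tubes gives an isotopy to $L(w,b_1b_2b_3b_4)$ through links braided
in $N$. By Lemma~\ref{lem_rose}, $L'$ has the transverse type we fixed.

This holds for every large $k_*$. The links obtained lie in $\Lambda$, and their
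periods tend to infinity with $k_*$. The theorem is proved.
\end{proof}

\section{Nearby flows} \label{sec5}

Each link found above persists under small perturbations, since its components
are hyperbolic. Because they all lie in one hyperbolic set, the size of the
perturbation can be chosen for all of them at once.

\begin{thm} \label{thm_open}
The transversely universal contact forms for $\xi$ contain a set that is open in
the $C^2$ topology and dense in the $C^0$ topology.
\end{thm}

\begin{proof}
Let $\alpha=F\alpha_0$ and $\Lambda$ be as in Theorem~\ref{thm_main}. It suffices
to show that every contact form $\alpha'$ for $\xi$ that is $C^2$-close to $\alpha$
is transversely universal. The Reeb fields of the forms
$(1-\tau)\alpha+\tau\alpha'$, $0\le\tau\le1$, are $C^1$-close to that of $\alpha$.
By Proposition~\ref{prop_hyp}(b), every link of closed orbits in $\Lambda$ continues
to a family of links of hyperbolic closed orbits of these fields. The family is
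smooth in $\tau$ by the implicit function theorem. Reeb orbits are transverse to
$\xi$, so it is a transverse isotopy.
\end{proof}

The density statement cannot be improved from $C^0$ to $C^1$ in general.

\begin{prop}
Let $\alpha_0$ be the contact form whose Reeb flow is the geodesic flow of a closed
hyperbolic surface. No contact form sufficiently $C^1$-close to $\alpha_0$ is
transversely universal.
\end{prop}

\begin{proof}
The Reeb field of such a form is $C^0$-close to the geodesic field. Its closed
orbits are therefore closed pseudo-orbits of the geodesic flow. By the Anosov
closing lemma \cite{FH}, each is freely homotopic to a closed orbit of the geodesic
flow, possibly multiply covered. So none is contractible, and no unknot occurs.
\end{proof}

We end with two applications. Let $\alpha_{\rm std}$ be the restriction of
$\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ to the unit sphere in $\R^4$.

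\begin{cor}
There are real analytic star-shaped hypersurfaces in $\R^4$, arbitrarily
$C^0$-close to the unit sphere, whose closed characteristics project radially to
representatives of all transverse link types in the standard $S^3$. In particular,
on such a hypersurface each knot type occurs with every self-linking number that
it can have.
\end{cor}

\begin{proof}
Polynomials are $C^2$-dense among smooth functions on $S^3$. By
Theorem~\ref{thm_open}, there is a polynomial $F$, as close to $1$ on $S^3$ as we
like, for which $F\alpha_{\rm std}$ is transversely universal. Radial projection
takes the characteristics of $\{\sqrt{F(x)}\,x : x\in S^3\}$ to the Reeb orbits of
$F\alpha_{\rm std}$.
\end{proof}

\begin{cor}
For every $(M,\xi)$ there is a Riemannian metric on $M$ with a nonsingular steady
Euler flow, transverse to $\xi$, whose closed flowlines realize all transverse link
types.
\end{cor}

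\begin{proof}
Every Reeb field is a Beltrami field, and hence a steady Euler field, for a suitable
metric \cite{EG1}. Apply this to the field of Theorem~\ref{thm_main}.
\end{proof}

\begin{rem}[Concluding remarks]
Our flows were designed so that the unwinding in Step 5 is transverse. We do not
know whether the flows of Etnyre and Ghrist \cite{EG3} are themselves transversely
universal. Nor do we know which contact forms are $C^1$ limits of transversely
universal ones. There is also a Legendrian version of our question, for vector
fields tangent to $\xi$. It will need another idea, since a Legendrian graph does
not allow $\theta$ to be changed while $p$ is held fixed.
\end{rem}

\end{document}
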